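\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dom}{dom}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SA}{\mathbb{S}^{\forall}}
\newcommand{\SE}{\mathbb{S}^{\exists}}
\newcommand{\Lw}{\mathrm{L}_{\omega_1,\omega}}

\begin{document}

\title[Truncated Bounds and Ultraproducts]{Truncated Bounds and Infinitary Sentences in Ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Towsner's characterization of the $\Lw$ sentences true in an ultraproduct, using a single truncation operation in place of a calculus of partial strategies.
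\end{abstract}

\maketitle

\section{Introduction}

An argument which passes through an ultraproduct usually relies on a property that is not first-order: that some sequence converges, for instance, or that some degree is finite. The \L o\'s Theorem says nothing directly about such properties. Many of them can be written in $\Lw$, however, which leads to the following question.

\begin{quote}
Which condition on the factors is equivalent to the truth of a given $\Lw$ sentence in their ultraproduct?
\end{quote}

Towsner \cite{towsner} answers with a uniformity condition. He attaches to each sentence $\sigma$ two spaces of bounds, $\SA_\sigma$ and $\SE_\sigma$, and a relation $\M\vDash^{\leq A,E}\sigma$ which restricts the infinite connectives of $\sigma$ according to $A\in\SA_\sigma$ and $E\in\SE_\sigma$. Our purpose is to give a short proof of his theorem.

\begin{theorem}\label{thm:intro}
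Let $\M^\U$ be the ultraproduct of structures $\{\M_i\}_{i\in\N}$ by a non-principal ultrafilter $\U$. A sentence $\sigma$ of $\Lw$ holds in $\M^\U$ exactly when each $A\in\SA_\sigma$ admits an $E\in\SE_\sigma$ with
\[\{i\mid\M_i\vDash^{\leq A,E}\sigma\}\in\U.\]
\end{theorem}

The proof also shows that $E$ can always be taken from one increasing sequence $\top_0\leq\top_1\leq\cdots$ depending only on $\sigma$.

The difficulty lies in negation. Bounds are functionals of higher type, and the clause for negation quantifies over all bounds below a given one. These typically form an infinite set, and at higher types not even a compact one. So it is not clear that the bounded statement is first-order, or that it depends continuously on the bounds. In \cite{towsner} this is approached through finite partial strategies. They carry two orderings, notions of coherence and decisiveness, and operations of minimum, restriction, union and completion, and their theory takes some twenty lemmas.

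We use instead a truncation $\pi_n$, given on functionals by $\pi_nF=\pi_n\circ F\circ\pi_n$. Truncating the argument of a monotone functional may change its value, but only downwards, and in the clause for negation this direction is harmless. That observation (Lemma \ref{lem:key}) shows at once that the bounded statement is first-order, that it is continuous in the bounds, and that the bounds $\top_n$ suffice.

We keep Towsner's recursive clauses, but we apply them directly to total strategies, and we ask that functionals be monotone and continuous where he imposes a condition on their partial strategies. Some adjustment is unavoidable, because the relation defined in \cite{towsner} can depend on which partial strategies are used to evaluate it (Example \ref{ex:fragments}). Section \ref{sec:interpreting} describes the differences and shows that the proof is insensitive to the remaining conventions.

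Finite approximations to infinitary formulas go back to Keisler \cite{keisler}. For normed structures, Ortiz \cite{ortiz} proves an analogous equivalence for a different scheme of approximations, in which a negation is indexed by enumerations of approximating formulas rather than by functional bounds. Towsner's semantics derives from Kohlenbach's monotone functional interpretation \cite{kohlenbach} and is related to the interpretations of nonstandard analysis in \cite{nelson,bbs,fg}; its clause for negation has the form used by Ferreira \cite{ferreira}. Saturation has recently been treated proof-theoretically by Kohlenbach, Neri and Wei \cite{knw}.

The truncations themselves are not new: they are the finite projections familiar from domain theory \cite{scott,plotkin}. The final induction (Theorem \ref{thm:saturated}) follows the outline of Towsner's. Our contribution is the invariance of the semantics under truncation, which makes the theory of partial strategies unnecessary.

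\section{Notation}

As in \cite{towsner}, formulas of $\Lw$ are built from atomic formulas by $\neg$, $\forall x$, and $\bigwedge_{i\in I}$ with $I=\N$ or $I=\{0,1\}$, and have finitely many free variables. The other connectives are abbreviations. We write $\phi\Rightarrow\psi$ and $\phi\equiv\psi$ for implication and equivalence in all structures under all assignments.

A structure is \emph{countably saturated} if it realizes every countable, finitely satisfiable set of first-order formulas in one variable with parameters. We use two standard facts about a non-principal ultraproduct $\M^\U$ of structures $\{\M_i\}_{i\in\N}$; see \cite[Theorems 4.1.9 and 6.1.1]{ck}.

\begin{theorem}\label{thm:los}
The structure $\M^\U$ is countably saturated. If $\theta$ is first-order and the tuple $\vec b$ in $\M^\U$ is represented by tuples $\vec b^{\,i}$ in $\M_i$, then $\M^\U\vDash\theta[\vec b]$ if and only if $\{i\mid\M_i\vDash\theta[\vec b^{\,i}]\}\in\U$.
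\end{theorem}

\section{A Motivating Example}

The idea of the proof is already visible in the first case where a functional appears.

\begin{example}
Consider $\neg\bigvee_j\bigwedge_k\theta_{j,k}$ with each $\theta_{j,k}$ first-order. Up to coding, the bounds are a monotone function $\alpha:\N\to\N$ and a monotone functional $F$ from such functions to $\N$. The bounded statement is
\[\bigvee_{\beta\leq\alpha}\ \bigwedge_{j\leq F(\beta)}\ \bigvee_{k\leq\beta(j)}\neg\theta_{j,k},\]
where $\beta$ ranges over monotone functions. In general there are infinitely many disjuncts.

Choose $n$ larger than both $F(\alpha)$ and $\alpha(F(\alpha))$, and put
\[\beta'(j)=\min\{n,\beta(\min\{n,j\})\}.\]
When $\beta\leq\alpha$, the functions $\beta'$ and $\beta$ agree up to $F(\alpha)$. Since $\beta'\leq\beta$, we also have $F(\beta')\leq F(\beta)\leq F(\alpha)$. So the disjunct for $\beta$ implies the disjunct for $\beta'$, and there are only finitely many functions $\beta'$. We did not need $F(\beta')=F(\beta)$, so no modulus of continuity was involved.
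\end{example}

\section{A Bounded Semantics}

\subsection{Strategies}

Our \emph{spaces} carry a partial order and a base for a topology. They are built from the one-point space by three constructions.
\begin{itemize}
\item $[X\to Y]$ consists of the monotone continuous functions from $X$ to $Y$, ordered pointwise. Its basic open sets are the finite intersections of sets $\{F\mid F(U)\subseteq V\}$ with $U$ and $V$ basic open.
\item $\prod_{i\in I}X_i$ has the coordinatewise order and the usual base for the product topology.
\item $\bigoplus_{i\in I}X_i$ consists of the functions $A$ with $\dom(A)$ a finite subset of $I$ and with values $A_i\in X_i$. We put $A\leq A'$ if $\dom(A)\subseteq\dom(A')$ and $A_i\leq A'_i$ for all $i\in\dom(A)$. A basic open set fixes the domain and confines each coordinate to a basic open set.
\end{itemize}
Every space has a least element $0$: in the three cases, the constant function $0$, the sequence of $0$'s, and the empty function. Evaluation $(F,x)\mapsto F(x)$ is jointly continuous, since whenever $F(x)$ lies in a basic open $V$ there is a basic open $U\ni x$ with $F(U)\subseteq V$.

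\begin{definition}
The spaces $\SA_\phi$ and $\SE_\phi$ are given by recursion on $\phi$.
\begin{itemize}
\item For atomic $\phi$, both are the one-point space.
\item For $\phi=\forall x\,\psi$, they are $\SA_\psi$ and $\SE_\psi$.
\item For $\phi=\bigwedge_{i\in I}\psi_i$, we put $\SA_\phi=\bigoplus_{i\in I}\SA_{\psi_i}$ and $\SE_\phi=\prod_{i\in I}\SE_{\psi_i}$.
\item For $\phi=\neg\psi$, we put $\SA_\phi=[\SA_\psi\to\SE_\psi]$ and $\SE_\phi=\SA_\psi$.
\end{itemize}
\end{definition}

One can think of $A\in\SA_\phi$ as a strategy for challenging $\phi$, and of $E\in\SE_\phi$ as a reply. A challenge to $\neg\psi$ is then a method for replying to challenges to $\psi$.

\subsection{Satisfaction}

\begin{definition}\label{def:sat}
For $A\in\SA_\phi$ and $E\in\SE_\phi$ we define an infinitary formula $\phi^{A,E}$. When $\phi$ is atomic it is $\phi$ itself, and otherwise
\begin{align*}
(\forall x\,\psi)^{A,E}&=\forall x\,\psi^{A,E},\\
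\Bigl(\bigwedge_{i\in I}\psi_i\Bigr)^{A,E}&=\bigwedge_{i\in\dom(A)}\psi_i^{A_i,E_i},\\
(\neg\psi)^{F,A}&=\bigvee_{B\leq A}\neg\psi^{B,F(B)}.
\end{align*}
The notation $\M\vDash^{\leq A,E}\phi[\vec b]$ means $\M\vDash\phi^{A,E}[\vec b]$.
\end{definition}

We also keep track of how far into the conjunctions we go when $A$ is played against $E$.

\begin{definition}
The \emph{reach} $r_\phi(A,E)\in\N$ is $0$ when $\phi$ is atomic, and otherwise
\begin{align*}
r_{\forall x\,\psi}(A,E)&=r_\psi(A,E),\\
r_{\bigwedge_i\psi_i}(A,E)&=\max_{i\in\dom(A)}\max\{i+1,\ r_{\psi_i}(A_i,E_i)\},\\
r_{\neg\psi}(F,A)&=r_\psi(A,F(A)),
\end{align*}
where an empty maximum is $0$.
\end{definition}

\begin{lemma}\label{lem:monotone}
For every $\phi$:
\begin{enumerate}
\item if $A'\leq A$ and $E\leq E'$ then $\phi^{A,E}\Rightarrow\phi^{A',E'}$;
\item $r_\phi$ is monotone in both arguments and locally constant on $\SA_\phi\times\SE_\phi$.
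\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\phi$. The atomic and universal cases are immediate. The conjunctive case follows coordinatewise, because the finite set $\dom(A)$ is a monotone, locally constant function of $A$.

Let $\phi=\neg\psi$, and suppose $F'\leq F$ and $A\leq A'$. If $B\leq A$, then $B\leq A'$ and $F'(B)\leq F(B)$, so $\neg\psi^{B,F(B)}$ implies the disjunct $\neg\psi^{B,F'(B)}$ of $\phi^{F',A'}$. This gives (1). Part (2) holds because $(F,A)\mapsto(A,F(A))$ is monotone and continuous.
\end{proof}

\subsection{Truncations}

\begin{definition}
For each $n\in\N$ we define a map $\pi_n$ and an element $\top_n$ in every space, by recursion on its construction. In the one-point space there is no choice.
\begin{itemize}
\item In $[X\to Y]$, let $\pi_nF=\pi_n\circ F\circ\pi_n$, and let $\top_n$ be the constant function with value $\top_n$.
\item In $\prod_iX_i$, let $(\pi_nE)_i=\pi_nE_i$ and $(\top_n)_i=\top_n$ for $i<n$. All other coordinates are $0$.
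\item In $\bigoplus_iX_i$, let $\pi_nA$ have domain $\dom(A)\cap[0,n)$ and values $\pi_nA_i$. Let $\top_n$ have domain $I\cap[0,n)$ and values $\top_n$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:truncation}
In every space, $\pi_n$ is a monotone, locally constant map from the space to itself with finite range. Moreover,
\[\pi_n\pi_nx=\pi_nx\leq x\qquad\text{and}\qquad\pi_nx\leq\top_n\leq\top_{n+1}.\]
\end{lemma}
\begin{proof}
We use induction on the construction of the space. For $\prod$ and $\bigoplus$ everything holds coordinatewise, and only the coordinates below $n$ matter.

For $F\in[X\to Y]$, the function $\pi_nF$ is monotone and locally constant, so it belongs to $[X\to Y]$. We have $\pi_n(F(\pi_nx))\leq F(\pi_nx)\leq F(x)$, so $\pi_nF\leq F$. Monotonicity, idempotence and the inequalities for $\top_n$ are inherited from $X$ and $Y$. Finally, $\pi_nF$ is determined by the finitely many values $\pi_n(F(x))$ with $x\in\pi_nX$. Each of these lies in the finite set $\pi_nY$ and is a locally constant function of $F$.
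\end{proof}

Let $\hat\phi^{A,E}$ be defined by the clauses of Definition \ref{def:sat}, except that the disjunction for a negation runs only over those $B\leq A$ with $\pi_nB=B$. This formula depends on $n$, which we suppress. It is first-order, because $\pi_n$ has finite range. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
If $r_\phi(A,E)\leq n$ then $\phi^{A,E}\equiv\hat\phi^{\pi_nA,\pi_nE}$.
\end{lemma}
\begin{proof}
Fix $n$, write $\pi$ for $\pi_n$, and use induction on $\phi$. The atomic and universal cases are immediate. If $\phi=\bigwedge_i\psi_i$, then every $i\in\dom(A)$ has $i<n$ and $r_{\psi_i}(A_i,E_i)\leq n$. So $\dom(\pi A)=\dom(A)$, and the inductive hypothesis applies to each conjunct.

Let $\phi=\neg\psi$, with bounds $(F,A)$ such that $r_\psi(A,F(A))\leq n$. Take any $B\leq A$ and put $C=\pi B$. The pairs $(B,F(C))$ and $(C,F(C))$ both lie below $(A,F(A))$, so both have reach at most $n$. Both truncate to $(C,(\pi F)(C))$. The inductive hypothesis therefore gives
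\begin{equation}\label{eq:same}
\psi^{B,F(C)}\equiv\hat\psi^{C,(\pi F)(C)}\equiv\psi^{C,F(C)}.
\end{equation}
Since $F(C)\leq F(B)$, Lemma \ref{lem:monotone} and \eqref{eq:same} give
\[\neg\psi^{B,F(B)}\ \Rightarrow\ \neg\psi^{B,F(C)}\ \equiv\ \neg\psi^{C,F(C)}.\]
Thus the disjunct of $\phi^{F,A}$ indexed by $B$ implies the disjunct indexed by $\pi B$, and we need keep only the indices $C\leq A$ with $\pi C=C$. For a fixed point $C$ of $\pi$, the conditions $C\leq A$ and $C\leq\pi A$ are equivalent. Using \eqref{eq:same} once more,
\[\phi^{F,A}\ \equiv\bigvee_{C=\pi C\leq\pi A}\neg\hat\psi^{C,(\pi F)(C)}\ =\ \hat\phi^{\pi F,\pi A}.\qedhere\]
\end{proof}

\begin{cor}\label{cor:three}
For every $\phi$:
\begin{enumerate}
\item each $\phi^{A,E}$ is equivalent to a first-order formula;
\item up to equivalence, $\phi^{A,E}$ is a locally constant function of $(A,E)$;
\item $\phi^{A,E}\Rightarrow\phi^{A,\top_n}$ for all $n\geq r_\phi(A,E)$.
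\end{enumerate}
\end{cor}
\begin{proof}
Let $n\geq r_\phi(A,E)$. Part (1) is contained in Lemma \ref{lem:key}, and (2) follows because $r_\phi$ and $\pi_n$ are locally constant. For (3), the pair $(A,\pi_nE)$ also has reach at most $n$ and has the same truncation as $(A,E)$. So $\phi^{A,E}\equiv\phi^{A,\pi_nE}\Rightarrow\phi^{A,\top_n}$.
\end{proof}

\subsection{Saturation}

\begin{theorem}\label{thm:saturated}
Let $\M$ be countably saturated. Then $\M\vDash\phi[\vec b]$ exactly when each $A\in\SA_\phi$ admits an $E\in\SE_\phi$ with $\M\vDash^{\leq A,E}\phi[\vec b]$.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:three}(3), if some $E$ works for $A$ then $\top_n$ works for all large $n$. We use induction on $\phi$, for all $\vec b$ at once, and say that a formula holds if it is true of $\vec b$ in $\M$. The atomic case is trivial.

Let $\phi=\bigwedge_i\psi_i$. Suppose $\phi$ holds and $A$ is given. When $n$ is large, each of the finitely many $i\in\dom(A)$ is less than $n$, and $\psi_i^{A_i,\top_n}$ holds for it. So $\phi^{A,\top_n}$ holds. If instead some $\psi_i$ fails, there is an $A_i$ such that $\psi_i^{A_i,E_i}$ fails for all $E_i$. For any $A$ with this $i$-th coordinate, $\phi^{A,E}$ fails for all $E$.

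Let $\phi=\forall x\,\psi$. By the inductive hypothesis, $\phi$ holds if and only if, for every $A$, the sets
\[D_n=\{c\in|\M|\mid\M\vDash\psi^{A,\top_n}[\vec b,x\mapsto c]\}\]
cover $|\M|$. These sets increase with $n$, and they are first-order definable by Corollary \ref{cor:three}(1). By saturation they cover $|\M|$ if and only if one of them is all of $|\M|$, that is, if and only if some $\phi^{A,\top_n}$ holds.

Let $\phi=\neg\psi$. If $\phi$ holds, there is an $A$ such that $\psi^{A,E}$ fails for all $E$. For every $F$, the disjunct $\neg\psi^{A,F(A)}$ then shows that $\phi^{F,A}$ holds.

If $\phi$ fails then $\psi$ holds, so for each $A\in\SA_\psi$ there is a least $m=m(A)$ such that $\psi^{A,\top_m}$ holds. The function $m$ is monotone by Lemma \ref{lem:monotone}(1). It is locally constant by Corollary \ref{cor:three}(2), applied to the finitely many formulas $\psi^{A,\top_k}$ with $k\leq m(A)$. Hence
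\[F(A)=\top_{m(A)}\]
defines an element of $\SA_\phi$. Since $\psi^{B,F(B)}$ holds for every $B$, the formula $\phi^{F,A}$ fails for every $A$.
\end{proof}

Theorem \ref{thm:intro} is the case of the following in which there are no free variables.

\begin{theorem}\label{thm:main}
Let $\U$ be non-principal, let $\phi$ be a formula of $\Lw$, and let the tuple $\vec b$ in $\M^\U$ be represented by tuples $\vec b^{\,i}$ in $\M_i$. Then $\M^\U\vDash\phi[\vec b]$ exactly when each $A\in\SA_\phi$ admits an $E\in\SE_\phi$ with
\[\{i\mid\M_i\vDash^{\leq A,E}\phi[\vec b^{\,i}]\}\in\U.\]
In that case $E$ may be taken to be $\top_n$ for any sufficiently large $n$.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:three}(1) and Theorem \ref{thm:los}, the displayed condition is equivalent to $\M^\U\vDash^{\leq A,E}\phi[\vec b]$. Now apply Theorem \ref{thm:saturated} and Corollary \ref{cor:three}(3).
\end{proof}

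The two ultrafilter-free versions in \cite{towsner} follow.

\begin{cor}
Let $\sigma$ be a sentence of $\Lw$.
\begin{enumerate}
\item It holds in all non-principal ultraproducts of $\{\M_i\}_{i\in\N}$ exactly when each $A$ admits an $E$ with $\M_i\vDash^{\leq A,E}\sigma$ for all but finitely many $i$.
\item It holds in all non-principal ultraproducts of sequences from a family $\mathcal{M}$ exactly when each $A$ admits an $E$ with $\M\vDash^{\leq A,E}\sigma$ for all $\M\in\mathcal{M}$.
\end{enumerate}
\end{cor}
\begin{proof}
Both conditions are sufficient by Theorem \ref{thm:main}. If the condition in (1) fails for $A$, choose $i_0<i_1<\cdots$ with $\M_{i_n}\nvDash^{\leq A,\top_n}\sigma$, and a non-principal $\U$ containing $\{i_n\mid n\in\N\}$. For each $k$, the formula $\sigma^{A,\top_k}$ fails in $\M_{i_n}$ whenever $n\geq k$. So $\M^\U\nvDash\sigma$ by Theorem \ref{thm:main}. For (2), choose $\M_n\in\mathcal{M}$ with $\M_n\nvDash^{\leq A,\top_n}\sigma$ and argue in the same way.
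\end{proof}

\section{Interpreting the Definition}\label{sec:interpreting}

\subsection{Simple Formulas}

The proof uses nothing about atomic formulas except that they are first-order, so we may treat all first-order formulas as atomic. Consider $\chi=\bigvee_j\bigwedge_k\theta_{j,k}$ with the $\theta_{j,k}$ first-order. An element of $\SE_\chi$ is a finite set $J\subseteq\N$, and an element $F$ of $\SA_\chi$ is a monotone map from finite sets to sequences of finite sets. Writing $K(j)=F(\{j\})_j$, we find
\[\chi^{F,J}\equiv\bigvee_{j\in J}\ \bigwedge_{k\in K(j)}\theta_{j,k},\]
and every sequence $K$ of finite sets arises from some $F$. Adding an outer conjunction, Theorem \ref{thm:main} gives the familiar equivalence between convergence in an ultraproduct and uniform metastability in the factors (compare \cite{ai}).

\subsection{Variations}

The proof allows considerable freedom in the choice of spaces.

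First, the topologies enter only through the continuity of evaluation, of the coordinate maps, and of $\dom$. For example, we may make every space discrete. So the theorem also holds with \emph{all} monotone functionals as bounds.

Second, we may demand more than continuity. The only functionals we constructed were constants, truncations, and the function $F(A)=\top_{m(A)}$. Each is monotone and locally constant, and is uniform below every bound in the following sense:
\begin{quote}
for each $A$ there is an $n$ such that $F(B)=F(\pi_nB)$ for all $B\leq A$.
\end{quote}
For the last of them, take $n=r_\psi(A,\top_{m(A)})$. Lemma \ref{lem:key} gives $\psi^{B,\top_k}\equiv\psi^{\pi_nB,\top_k}$ for $B\leq A$ and $k\leq m(A)$, so $m(B)=m(\pi_nB)$. We may therefore replace $[X\to Y]$ throughout by any subspace containing all functions with these three properties.

Third, \cite{towsner} sometimes takes the domains in $\bigoplus$ to be initial segments of $I$, and it lets conjuncts with the same space $\SE_{\psi_i}$ share one coordinate of the product. The first convention requires no change in the proof. For the second, $\pi_n$ and $\top_n$ should treat a coordinate as lying below $n$ when one of the indices sharing it does.

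\subsection{Partial Strategies}

In \cite[Sections 4.3--4.5]{towsner}, the clauses of Definition \ref{def:sat} are applied to pairs of finite partial strategies which are \emph{decisive}, meaning that the evaluation stays inside their domains. Satisfaction for $(A,E)$ is then read off from any decisive pair that $(A,E)$ extends. Partial strategies also index the basic open sets and express the monotonicity and uniform continuity of functionals. In our treatment the decisive pairs are replaced by the pairs $(\pi_nA,\pi_nE)$ with $n\geq r_\phi(A,E)$, and Lemma \ref{lem:key} shows that all of these give the same verdict.

We do not claim agreement with every decisive pair in the original sense, since those need not agree with one another.

\begin{example}\label{ex:fragments}
Take $\chi$ as above. Following \cite[Section 5.1]{towsner}, identify its bounds with monotone functions $\alpha:\N\to\N$ and numbers $n$, so that $\chi^{\alpha,n}$ is $\bigvee_{j\leq n}\bigwedge_{k\leq\alpha(j)}\theta_{j,k}$. The bounds for $\neg\neg\chi$ are then a functional $G$ from functions to numbers and a functional $\Phi$ from such $G$ to functions. The clauses ask for an $H\leq G$ such that $\chi^{\alpha,H(\alpha)}$ holds for all $\alpha\leq\Phi(H)$.

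Let $G$ be constantly $1$. Let $\Phi(H)$ be the constant function with value $1+H(\mathbf{0})$, where $\mathbf{0}$ is the zero function. Suppose $\theta_{0,0}$, $\theta_{1,0}$ and $\theta_{1,1}$ are true and all other $\theta_{j,k}$ are false. The constant $H=0$ fails at the constant $\alpha=1$, and the constant $H=1$ fails at the constant $\alpha=2$. But $H(\alpha)=\min\{1,\alpha(0)\}$ succeeds.

Now $G$ extends the partial strategy $e_0$ which sends the empty function to $1$. It also extends the partial strategy $e_1$ which sends each of the three partial functions $\{0\mapsto v\}$, $v\leq2$, to $1$. Each of $e_0$ and $e_1$ forms a decisive pair with a suitable finite part of $\Phi$. In \cite{towsner}, partial functionals are comparable under $\leq$ only when their domains are equal. So only the two constants lie below $e_0$, while a part of the successful $H$ lies below $e_1$, and the two pairs give opposite verdicts.
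\end{example}

Definition \ref{def:sat} removes this ambiguity by letting the disjunction range over all smaller bounds. That choice is what provides monotonicity in $E$, on which the proof in \cite{towsner} also relies.

\end{document}
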